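# A SHORT PROOF OF THE THEOREM ON LARGE NON-PLANAR GRAPHS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Ding, Oporowski, Thomas and Vertigan proved that every sufficiently large almost 4-connected non-planar graph contains a subdivision of a large Möbius ladder, a large alternating double wheel with adjacent hubs, $K_{4,k}$, or a split version of $K_{4,k}$. We give a short proof of the strongest form of their theorem, which allows 3-cuts with a small planar side. The original argument depends on the Oporowski–Oxley–Thomas theorem and on a theorem about non-planar extensions of planar graphs. We assume neither, and we reprove the first without the grid theorem or tree-decompositions.

## 1. INTRODUCTION

All graphs are finite. Loops and parallel edges have no bearing on the theorems below, so we take graphs to be simple. A graph *contains* $F$ if it has a subgraph isomorphic to a subdivision of $F$. We write $G\setminus X$ for the graph obtained by deleting $X$, and $G|X$ for the subgraph induced on $X$.

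Let $k\ge3$. The *ladder* $L_k$ consists of two disjoint paths $u_1\ldots u_k$ and $v_1\ldots v_k$, its *rails*, and the *rungs* $u_iv_i$. Adding $u_ku_1$ and $v_kv_1$ gives the *circular ladder* $O_k$, and adding $u_kv_1$ and $v_ku_1$ instead gives the *Möbius ladder* $M_k$. The *alternating double wheel* $A_k$ consists of a cycle $v_1\ldots v_{2k}$, its *rim*, and two *hubs* $x,y$, with a *spoke* $xv_i$ for each odd $i$ and a spoke $yv_i$ for each even $i$. Adding $xy$ gives $B_k$. Finally, $K'_{4,k}$ consists of $k$ disjoint edges $a_ib_i$ and four more vertices, two adjacent to every $a_i$ and two adjacent to every $b_i$. Each of these graphs contains the smaller members of its family. We use the words rail, rung, rim and spoke for subdivisions as well.

A *separation* of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that no edge joins $A-B$ to $B-A$. Its *order* is $|A\cap B|$. A 3-connected graph is *almost 4-connected* if each separation $(A,B)$ of order three has $|A|\le4$ or $|B|\le4$. Oporowski, Oxley and Thomas [9] proved the following.

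**(1.1)** *For each $k\ge4$, every sufficiently large almost 4-connected graph contains $A_k$, $O_k$, $M_k$, $K_{4,k}$ or $K'_{4,k}$.*

Ding, Oporowski, Thomas and Vertigan [1] found the analogue for non-planar graphs, under a weaker connectivity assumption. They call $G$ *$t$-shallow* if each separation $(A,B)$ of order at most three has a side, $G|A$ or $G|B$, that has fewer than $t$ vertices and embeds in a disk with $A\cap B$ on the boundary. Our purpose is to give a new proof of their theorem [1, (3.4)].

**(1.2)** *For all integers $k,t\ge4$ there exists $N$ such that every 3-connected, $t$-shallow, non-planar graph on at least $N$ vertices contains $B_k$, $M_k$, $K_{4,k}$ or $K'_{4,k}$.*

Almost 4-connected graphs are 5-shallow, so (1.2) includes [1, (1.5)]. The version for minors [1, (1.6)] follows by contracting the edges $a_ib_i$ of $K'_{4,k}$, alternate rim edges of $B_k$, or alternate edges of the cycle formed by the non-rung edges of $M_{2k+1}$. We do not revisit the application to crossing-critical graphs.

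The proof in [1] has two substantial ingredients. One is a strengthening of (1.1), obtained by modifying the proof in [9], which goes through the grid theorem and tree-decompositions. The other is a theorem on non-planar extensions of planar graphs, later published by Norin and Thomas [8]. We keep the outline of [1], first finding $A_n$ or $O_n$ and then using non-planarity, but we assume neither ingredient. We use only Menger's theorem, the Erdős–Szekeres theorem, Hall's form of Kuratowski's theorem, and the two paths theorem.

One observation does most of the work. Given a few disjoint paths and many disjoint connected pieces, either some piece meets at most one of the paths, or the pieces supply the rungs of a long ladder. Applied to paths from Menger's theorem, this yields (1.1). Applied to a subdivision of $K_{3,3}$, it lets us move that subdivision almost entirely off a long stretch of $A_n$ or $O_n$. The two paths theorem then closes up part of that stretch to form $B_k$ or $M_k$.

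Several ideas have earlier sources. Obtaining ladders from the Erdős–Szekeres theorem is standard; see [6], for example. Our chains are a special case of the necklaces of Geelen and Joeris [3], whose main theorem also implies (1.1), and the proof of (3.3) is modelled on their treatment of long jumps. That non-planarity and 4-connectivity force crossing paths goes back to Jung [7], and the two paths theorem is also one of the tools of [8].

Section 2 states the results we quote and proves four lemmas about $K_{3,3}$. Section 3 proves the form of (1.1) that we need, and Section 4 proves (1.2).

## 2. SUBDIVISIONS OF $K_{3,3}$

Every sequence of $n^2$ distinct numbers has a monotone subsequence of length $n$ [2]. We use this in the following form.

**(2.1)** *Let two disjoint paths $P,P'$ be joined by $n^2$ disjoint paths, each meeting $P\cup P'$ only in its ends. Then $n$ of these are the rungs of a subdivision of $L_n$ whose rails are subpaths of $P$ and $P'$.*

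The next result is due to Hall [4].

**(2.2)** *Every 3-connected non-planar graph other than $K_5$ contains $K_{3,3}$.*

A *cross* on four distinct vertices $(z_1,z_2,z_3,z_4)$ is a pair of disjoint paths, one from $z_1$ to $z_3$ and one from $z_2$ to $z_4$. We state the two paths theorem of Seymour [10] and Thomassen [11] in Thomassen's form. A direct proof appears in [5].

**(2.3)** *Suppose that $J$ has no cross on $(z_1,z_2,z_3,z_4)$. Then there is a plane graph $D$ with $V(D)\subseteq V(J)$, whose outer face is bounded by the cycle $z_1z_2z_3z_4$ and whose inner faces are triangles, with the following property. The set $V(J)-V(D)$ can be partitioned into possibly empty sets $Y_\Delta$, one for each inner face $\Delta$, so that every edge of $J$ not in $D$ has one end in some $Y_\Delta$ and the other in $Y_\Delta\cup V(\Delta)$.*

Let $K$ be a subdivision of $K_{3,3}$. Its six vertices of degree three are its *nodes*, and the nine paths that replace edges are its *segments*. We name the nodes $a,c,e$ in one class and $b,d,f$ in the other. We write $ab$ for the segment from $a$ to $b$, and $afc$ for the union of $af$ and $fc$, and so on.

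**(2.4)** *Let $K$ be a subdivision of $K_{3,3}$ in a graph with a separation $(A,B)$ of order at most three.*

(i) *One of $A-B$ and $B-A$ has at most one node.*

(ii) *If $B-A$ has at most one node, then the edges of $K$ with an end in $B-A$ can be drawn without crossings in a disk, with $A\cap B$ in prescribed positions on the boundary.*

*Proof.* Any two disjoint pairs of nodes are joined by four internally disjoint paths. Up to symmetry there are three cases:

- $\{a,c\}$ and $\{b,d\}$ are joined by $ab,ad,cb,cd$;
- $\{a,c\}$ and $\{b,e\}$ are joined by $ab,cb,ade,cfe$;
- $\{a,b\}$ and $\{c,d\}$ are joined by $ad,bc,afc,bed$.

This gives (i). Every cycle of $K$ has at least four nodes. Hence the edges in (ii) form paths between distinct vertices of $A\cap B$, and at most one subdivided $K_{1,3}$ with its leaves in $A\cap B$, all disjoint outside $A\cap B$. Draw the paths near the boundary and the $K_{1,3}$ in the middle. ∎

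**(2.5)** *Let $G$ be $t$-shallow, let $W$ consist of five nodes of a subdivision $K$ of $K_{3,3}$ in $G$, and let $U$ be a set of at least $t$ vertices. Then $G$ has four disjoint paths from $W$ to $U$.*

*Proof.* If not, Menger's theorem gives a separation $(A,B)$ of order at most three with $U\subseteq A$ and $W\subseteq B$. Since $|A|\ge t$, the graph $G|B$ embeds in a disk with $A\cap B$ on the boundary. At most one node lies in $A-B$, so by (2.4)(ii) the rest of $K$ can be drawn in the complementary disk of the sphere. But $K$ is not planar. ∎

**(2.6)** *Suppose that $J$ has no cross on $(z_1,z_2,z_3,z_4)$. Let $J^+$ be obtained from $J$ by adding a path that joins two of the $z_i$ and is otherwise disjoint from $J$, and let $K$ be a subdivision of $K_{3,3}$ in $J^+$. Then there are a set $W$ of five nodes and a set $X\subseteq V(J)$ with $|X|\le3$ such that every path in $J$ from $W$ to $\{z_1,z_2,z_3,z_4\}$ meets $X$.*

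*Proof.* Apply (2.3), and draw the added path in the outer face of $D$. If each $Y_\Delta$ had at most one node, then by (2.4)(ii) we could draw the edges of $K$ that meet $Y_\Delta$ inside $\Delta$, and $K$ would be planar. So some $Y_\Delta$ has at least two nodes. By (2.4)(i), the set $Y_\Delta\cup V(\Delta)$ has at least five. Let $W$ consist of five of them, and let $X=V(\Delta)$. ∎

**(2.7)** *Let $K$ be a subdivision of $K_{3,3}$ in $G$. Suppose that $G$ has $36k^2$ disjoint connected subgraphs, each of which avoids the nodes and meets two disjoint segments. Then $G$ contains $M_k$.*

*Proof.* In each subgraph choose a minimal path $Q$ that meets two disjoint segments. Its ends lie in disjoint segments, say $ab$ and $cd$. By minimality, any segment that meets the interior of $Q$ intersects both $ab$ and $cd$, and so it is $ad$ or $bc$. These two are disjoint, so $Q$ meets at most one of them. Exchanging the names $a,b$ with $c,d$ if necessary, we may assume that the interior of $Q$ meets $K$ only in $bc$.

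There are 36 ways to assign the names $a,c,e$ to one given class and $b,d,f$ to the other. Hence $k^2$ of the paths $Q$ use the same names. By (2.1), $k$ of them are the rungs of a ladder with rails in $ab$ and $cd$. Extend the rails to these entire segments. If $a$ and $d$ lie at the same end of the ladder, add $afc$ and $bed$. If $a$ and $c$ lie at the same end, add $ad$ and $cfeb$. The segment $bc$ is not used in either case, and we obtain a subdivision of $M_k$. ∎

## 3. LADDERS AND DOUBLE WHEELS

Call a graph *$t$-cohesive* if every two sets of at least $t$ vertices are joined by four disjoint paths. By Menger's theorem, $t$-shallow graphs are $t$-cohesive. The goal of this section is (3.4), which extends (1.1) to such graphs. Throughout, $l,m,n,t$ are integers that are at least three.

**(3.1)** *Let $\mathcal P$ be a set of at most four disjoint paths in $G$. Suppose that $6n^2$ disjoint connected subgraphs each meet at least two members of $\mathcal P$. Then $G$ has a subdivision of $L_n$ whose rails are subpaths of two members of $\mathcal P$, and whose rungs lie in the given subgraphs and avoid the other members.*

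*Proof.* Each subgraph includes a path that joins two members of $\mathcal P$ and has no internal vertex in any member. Some $n^2$ of these paths join the same two members, and (2.1) applies. ∎

**(3.2)** *Let $l=6n^3+2t$. Every $t$-cohesive graph that contains $L_l$ contains $O_n$ or $M_n$.*

*Proof.* Split the subdivided ladder into consecutive disjoint subladders: a first and a last with $t$ rungs each, and $6n^2$ middle ones with $n$ rungs each. Let $C$ and $C'$ be the cycles formed by the rails and the two extreme rungs of the first and the last subladder, respectively. Choose disjoint paths $P_1,\ldots,P_4$ from $C$ to $C'$ with no internal vertex in $C\cup C'$.

(1) *There is a subdivision $L$ of $L_n$, disjoint from $C\cup C'$ and from two of the paths $P_i$, such that the four ends of its rails are joined to $C\cup C'$ by disjoint paths that otherwise avoid $L$.*

If some middle subladder meets at most one $P_i$, let $L$ be that subladder and extend its rails along the original rails. Otherwise, let $L$ be given by (3.1), applied to the middle subladders, and extend its rails along the two paths $P_i$ that include them. This proves (1).

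Let $G'$ be the union of $C$, $C'$ and the six paths in (1). Delete any one vertex from $G'$. What remains of each cycle is connected, and one of the two paths between the cycles survives. So do one of the two paths from the first rung of $L$ and one of the two paths from its last rung. By Menger's theorem, $G'$ therefore has two disjoint paths from the ends of the first rung to the ends of the last. Together with $L$ they form a subdivision of $O_n$ or $M_n$. ∎

A *chain* of length $m$ is a sequence $X_1,\ldots,X_m$ of disjoint vertex sets, called *beads*, such that each induces a connected subgraph and consecutive beads are joined by an edge. A *hub* of the chain is a vertex that lies in no bead and has a neighbor in every bead. For a set $I$ of indices, $X(I)$ denotes the union of the corresponding beads.

**(3.3)** *For all $l,m,t$ there exists $m'$ with the following property. Let $G$ be a $t$-cohesive graph that does not contain $L_l$. If $G$ has a chain of length $m'$ with a set $Z$ of at most one hub, then it has a chain of length $m$ with $|Z|+1$ hubs.*

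*Proof.* Put $q=6l^2$. Choose $c\ge2$ so that every tree with $c$ leaves has either a vertex of degree at least $m$ or a path through $q$ vertices of degree at least three. Let $m'=t(2c)^q+t$, and suppose that the desired chain does not exist. By adding vertices to adjacent beads, we may assume that the beads of the given chain cover a component of $G\setminus Z$.

(1) *For every $i$, fewer than $c$ beads after $X_i$ have a neighbor in $X_1\cup\cdots\cup X_i$. The same holds for the reversed chain.*

Suppose not. Then there is a tree $F$ with $c$ leaves, lying in distinct beads after $X_i$, whose other vertices all lie in $X_1\cup\cdots\cup X_i$.

Assume first that $F$ has a vertex $z$ of degree at least $m$. Take $m$ paths in $F$ from $z$ to leaves, disjoint except for $z$. Divide the beads after $X_i$ into $m$ intervals, each containing the end of one of these paths. Merge each interval with the interior of its path. This gives a chain of length $m$ with hubs $Z\cup\{z\}$, a contradiction.

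Thus $F$ has a path $P$ through $q$ vertices of degree at least three, and we may choose $P$ to contain no leaf. From these $q$ vertices, disjoint paths of $F$ lead away from $P$ to leaves. Add to each such path the bead containing its leaf. We obtain $q$ disjoint connected subgraphs. Each meets $P$, and also meets a fixed path in $G|(X_{i+1}\cup\cdots\cup X_{m'})$ that visits all these beads. By (3.1), $G$ contains $L_l$, a contradiction. This proves (1).

Let $I_0=\{1,\ldots,m'-t\}$. We construct intervals $I_0\supset I_1\supset\cdots\supset I_q$ as follows. By (1), fewer than $2c$ beads of $I_{j-1}$ have a neighbor in a bead outside $I_{j-1}$. Divide $I_{j-1}$ into $2c$ equal subintervals, and let $I_j$ be one that includes no such bead. Then $|I_q|=t$.

There are four disjoint paths from $X(I_q)$ to the union of the last $t$ beads. Three of them avoid $Z$, and hence stay within the beads. For $j=1,\ldots,q$, each of the three must meet $X(I_{j-1}-I_j)$. This set is the union of at most two connected sets, so one of those meets two of the paths. The $q$ connected sets so found are disjoint, and (3.1) shows that $G$ contains $L_l$, a contradiction. ∎

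**(3.4)** *For all $n,t$ there exists $N$ such that every connected $t$-cohesive graph on at least $N$ vertices contains $A_n$, $O_n$, $M_n$, $K_{4,n}$ or $K'_{4,n}$.*

*Proof.* Let $l$ be as in (3.2). We may assume that the graph $G$ does not contain $L_l$. The vertices of a path form a chain. Hence two applications of (3.3) give an integer $r$, depending only on $n$ and $t$, such that if $G$ has a path on $r$ vertices, then it has a chain of length $12l^2n+2t$ with two hubs $x,y$.

Suppose that such a chain exists. Its first $t$ beads are joined to its last $t$ beads by two disjoint paths that avoid $x$ and $y$. Divide the other beads into $6l^2$ intervals of length $2n$. By (3.1), for one of these intervals $I$ the set $X(I)$ is disjoint from one of the two paths. That path and the beads outside $I$ together induce a connected subgraph. Consequently $G\setminus\{x,y\}$ has a cycle that traverses the beads of $I$ in order, meeting each in a path. Join $x$ and $y$ to this cycle alternately through these $2n$ beads. The result is a subdivision of $A_n$.

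We may therefore assume that $G$ has no path on $r$ vertices. If $N$ is large enough, then some vertex $w$ has at least $2^r(4n+2t)$ children in a depth-first search tree of $G$. Each child and its descendants form a connected set, all of whose neighbors lie on the tree path from the root to $w$. So $4n+2t$ of these sets have the same set $Z$ of neighbors. Since $Z$ separates $t$ of the sets from $t$ others, $|Z|\ge4$.

Fix four vertices of $Z$. Each of the sets yields a tree whose leaves are exactly these four vertices and whose other vertices lie in that set. Such a tree either has a vertex of degree four, or has two vertices of degree three that split the leaves into pairs in one of three ways. Some $n$ of the trees are of the same one of these four types, and their union is a subdivision of $K_{4,n}$ or $K'_{4,n}$. ∎

## 4. LARGE NON-PLANAR GRAPHS

It remains to handle the two planar outcomes of (3.4). We treat them together.

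**(4.1)** *Let $k,t\ge4$, let $p=2k+t$, and let $n=172p(36k^2+6)+1$. Every 3-connected, $t$-shallow, non-planar graph $G$ that contains $O_n$ or $A_n$ contains $M_k$ or $B_k$.*

*Proof.* Suppose that $G$ contains neither $M_k$ nor $B_k$. Let $H$ be a subdivision of $O_n$ or $A_n$ in $G$, labelled as in Section 1. Let $R$ be the path of $H$ corresponding to $v_1v_2\ldots v_n$.

For $1\le i$ and $i+2\le j\le n$, consider the four vertices
$$(u_i,u_j,v_j,v_i)\ \text{ in the case of }O_n,\qquad (v_i,x,v_j,y)\ \text{ in the case of }A_n.$$
Delete them from $H$, and let $S(i,j)$ be the vertex set of the component containing $v_{i+1}$. We call $S(i,j)$ a *sector*, and the four deleted vertices, in the order displayed, its *corners*.

The sectors $S(i,i+p)$ with $i\equiv1\pmod p$ are *small*, and the sectors $S(i,i+172p)$ with $i\equiv1\pmod{172p}$ are *large*. There are $36k^2+6$ large sectors. They are disjoint, and each includes 172 small sectors. The small sectors are also disjoint, and each has at least $t$ vertices and includes at least $2k$ rungs or the interiors and rim ends of at least $2k$ spokes.

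(1) *If $S$ is a small sector, then $G\setminus S$ has no cross on the corners of $S$.*

In the case of $O_n$, a cross would close the ladder in $S$ into a Möbius ladder. In the case of $A_n$, one path of a cross would close the rim and the other would join the hubs. So $G$ would contain $M_k$ or $B_k$. This proves (1).

(2) *If $S,S'$ are distinct small sectors, then $H\setminus S$ has four paths from $S'$ to the four corners of $S$ that are disjoint outside $S'$.*

In the case of $O_n$, follow both rails around $H$ in both directions. In the case of $A_n$, follow the rim in both directions and take one spoke to each hub. This proves (2).

(3) *There are a subdivision $K$ of $K_{3,3}$ in $G$ and 169 small sectors such that every edge of $K$ with an end in one of these sectors belongs to $R$.*

Start with any subdivision $K$ of $K_{3,3}$, which exists by (2.2). At least $36k^2$ large sectors contain no node. By (2.7), one of these, say $S$, does not meet two disjoint segments. If $S$ is disjoint from $K$, we are done. Otherwise, since $K_{3,3}$ has no triangle, the segments that meet $S$ have a common end, say $f$. Let $Y=fa\cup fc\cup fe$. We shall replace $Y$.

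Identify all vertices of $Y$ that lie in $S$. In the resulting connected graph take a minimal tree containing $a,c,e$, and let $F\subseteq E(Y)$ be its edge set. This tree has maximum degree at most three, so at most three edges of $F$ have an end in $S$.

Every vertex of $S$ can be joined to $R$ by a path in $H|S$ that meets at most one small sector. Indeed, a vertex on a spoke or rung can follow that spoke or rung, and a vertex on the other rail can first move along that rail to a neighboring rung in $S$. Choose such a path for each of the at most three ends just mentioned.

In the union of $F$, these paths and $R|S$, the vertices $a,c,e$ have degree one and lie in the same component. This union meets the other six segments of $K$ only in $a,c,e$. It therefore includes a subdivided $K_{1,3}$ with leaves $a,c,e$ that can replace $Y$ in $K$. The chosen paths miss at least 169 of the small sectors in $S$, and those sectors are as required. This proves (3).

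Let $K$ and $S_1,\ldots,S_{169}$ be as in (3). For each $i$, the graph $K$ lies in the union of $G\setminus S_i$ and the subpath of $R$ that runs through $S_i$ between two of its corners. By (1) and (2.6), there are a set $W_i$ of five nodes and a set $X_i$ of at most three vertices such that

(4) *every path in $G\setminus S_i$ from $W_i$ to a corner of $S_i$ meets $X_i$.*

Say that distinct indices $i,j$ *conflict* if $X_i$ meets $S_j$ or $X_j$ meets $S_i$. Any $h$ indices include at most $3h$ conflicting pairs, so one of them conflicts with at most six of the others. Hence the indices can be colored with seven colors so that conflicting indices receive different colors. There are six possibilities for $W_i$, and $169>4\cdot7\cdot6$. We may therefore assume that no two of $1,\ldots,5$ conflict and that $W_1=\cdots=W_5$.

By (2.5), there are four disjoint paths from $W_1$ to $S_1\cup\cdots\cup S_5$. Stop each path when it first reaches this union. Then one of the five sectors, say $S_1$, is disjoint from all four paths. One of the four paths also avoids $X_1$, and it ends in some $S_j$ with $2\le j\le5$. The connected set $S_j$ avoids $X_1$, because $1$ and $j$ do not conflict. By (2), it is joined to a corner of $S_1$ by a path that avoids $S_1\cup X_1$. Thus $G\setminus(S_1\cup X_1)$ has a path from $W_1$ to a corner of $S_1$, contrary to (4). ∎

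*Proof of (1.2).* Given $k$ and $t$, let $n$ be as in (4.1), and let $N$ be as in (3.4). A graph $G$ satisfying the hypotheses is connected and $t$-cohesive, so it contains $A_n$, $O_n$, $M_n$, $K_{4,n}$ or $K'_{4,n}$. In the last three cases we are done, since $n\ge k$. In the first two, $G$ contains $M_k$ or $B_k$ by (4.1). ∎
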